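# Existence and long-time stability of dispersive pulses in fiber Bragg gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled mode equations with small dispersion $\varepsilon$ carry narrow traveling pulses on top of a continuous wave, which have so far been studied by formal asymptotics and numerical computation. We prove that the asymptotic pulse equation has symmetric pulses at every speed below the least phase velocity of its linear waves. The slow ones are unstable, and the fast ones are orbitally stable. In the complete equations, and for analytic data, the stable pulses persist and survive head-on collisions for a time that grows like a power of $1/\varepsilon$. For data of any finite smoothness this is false.

## 1. Introduction

A fiber Bragg grating (FBG) couples two counterpropagating wavetrains through a periodic modulation of the refractive index. Their envelopes $A^\pm$ are usually described by the nonlinear coupled mode equations [8]. If material dispersion is retained, one obtains the dispersive system (NLCMEd)

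$$A^\pm_t\mp A^\pm_x=i\kappa A^\mp+iA^\pm(\sigma|A^\pm|^2+|A^\mp|^2)+i\varepsilon A^\pm_{xx}.\tag{1.1}$$

We take $x\in\mathbb R$, $\kappa,\sigma>0$ and $0<\varepsilon\ll1$. Martel [14] showed that the last term changes the stability of the continuous waves (CW), however small $\varepsilon$ is.

Martel, Higuera and Carrasco [15] found that (1.1) also supports dispersive pulses (DP) of width $\sqrt\varepsilon$ on top of a CW. They formally reduced (1.1) to an externally driven nonlinear Schrödinger equation and numerically continued its explicit steady pulses [2] to nonzero speed. In their simulations, slow pulses of elevation were unstable, while fast ones persisted and passed through each other. Barashenkov and Zemlyanaya [3] later made a wider numerical study of the driven equation. They followed this branch up to the limiting speed and found that it becomes linearly stable where its momentum is largest. We know of no proof of these observations, apart from the small-amplitude existence theory available near a reversible 1:1 resonance [11].

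Our purpose is to prove existence and nonlinear stability, and to determine in what sense stability carries over to (1.1).

- Pulses with nonnegative Fourier transform exist exactly below the limiting speed. They include all pulses of least action, or ground states (Theorem 2.2).
- The speed range splits into finitely many intervals. Each ground state is orbitally stable where the momentum decreases, and unstable where it increases. The first interval is unstable and the last is stable. Stable pulses reach energies above that of the steady pulse (Theorem 3.1).
- In the NLCMEd, one stable DP or two counterpropagating ones persist for $t\le\varepsilon^{-1/42}$ under analytic perturbations. Perturbations of size $\varepsilon$ in any Sobolev norm can instead reach order one in a time $O(\log(1/\varepsilon))$ (Theorem 4.1).

No uniqueness or spectral hypothesis on the pulses is assumed. They are constructed in section 2, and their stability is analyzed in section 3. Section 4 treats the complete NLCMEd, and section 5 collects what remains open.

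## 2. Ground state pulses

We start from a CW with amplitudes $b_+=\rho\cos\theta$ and $b_-=\rho\sin\theta$, where $\rho>0$ and $0<\theta<\pi/2$. Its frequency and wavenumber satisfy $\omega\mp m=\kappa b_\mp/b_\pm+\sigma b_\pm^2+b_\mp^2$. Put $\delta=\sqrt\varepsilon$ and

$$A^\pm=(b_\pm+u^\pm(X,t))\,e^{i(\omega-\varepsilon m^2)t+imx},\qquad X=(x-2\varepsilon mt)/\delta .$$

With $n_\pm=|u^\pm|^2+2b_\pm\operatorname{Re}u^\pm$, equation (1.1) becomes exactly

$$u^\pm_t=\pm\delta^{-1}u^\pm_X+iu^\pm_{XX}+\mathcal F^\pm+\mathcal G^\pm,\tag{2.1}$$

$$\mathcal F^\pm=i\Big[\sigma n_\pm(b_\pm+u^\pm)-\kappa\frac{b_\mp}{b_\pm}u^\pm\Big],\qquad \mathcal G^\pm=i\big[\kappa u^\mp+n_\mp(b_\pm+u^\pm)\big].$$

The reduction in [15] amounts to dropping the coupling $\mathcal G$. Setting $u^\pm=b_\pm a(\xi,\tau)$, $\xi=\sqrt\sigma b_\pm(X\pm t/\delta)$ and $\tau=\sigma b_\pm^2t$ then gives

$$a_\tau=i\big[a_{\xi\xi}-\alpha a+n(a)(1+a)\big],\qquad n(a)=|a|^2+2\operatorname{Re}a,\tag{2.2}$$

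with $\alpha=\alpha_\pm=\kappa b_\mp/(\sigma b_\pm^3)$. A *pulse* of speed $v$ is a solution $\phi(\xi+v\tau)$ with $0\ne\phi\in H^1(\mathbb R)$, so that

$$\phi''+iv\phi'-\alpha\phi+n(\phi)(1+\phi)=0.\tag{2.3}$$

Since $H^1$ is an algebra, solutions of (2.1) and (2.2) exist as long as their $H^1$ norm stays bounded. Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$. Equation (2.2) reads $a_\tau=-iE'(a)$, and it conserves the energy and momentum

$$E=\frac12\int\Big(|a'|^2+\alpha|a|^2-\frac12n(a)^2\Big),\qquad P=\frac12\langle ia',a\rangle .$$

Pulses are the nonzero critical points of the action

$$S_v=E-vP=\tfrac12Q_v(a)-V(a)-\tfrac14\|a\|_4^4,\qquad V(a)=\int|a|^2\operatorname{Re}a .$$

With $a=\int\hat a(k)e^{ik\xi}dk$, the quadratic part is

$$Q_v(a)=2\pi\int\big(\ell(k)|\hat a(k)|^2-\operatorname{Re}\hat a(k)\hat a(-k)\big)dk,\qquad \ell(k)=k^2+vk+\alpha-1 .$$

Let $\check f(k)=f(-k)$. On each pair of modes $\pm k$, the determinant of $Q_v$ is $\Delta=\ell\check\ell-1$. For $\alpha>2$,

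$$\Delta=(k^2-k_*^2)^2+(v_*^2-v^2)k^2,\qquad k_*^4=\alpha(\alpha-2),\quad v_*=\sqrt\alpha+\sqrt{\alpha-2}.$$

Suppose that $\alpha>2$ and $|v|<v_*$. Then $Q_v$ is equivalent to $\|a\|_{H^1}^2$. The origin is a hyperbolic equilibrium of (2.3), so pulses decay exponentially. Define

$$I_v(a)=\langle S_v'(a),a\rangle=Q_v-3V-\|a\|_4^4,\qquad J_v=S_v-\tfrac13I_v=\tfrac16Q_v+\tfrac1{12}\|a\|_4^4 .$$

For $a\neq0$, the function $t\mapsto S_v(ta)$ has one positive critical point, which is its maximum. Also, $J_v$ increases along rays. Therefore

$$d(v):=\inf_{a\ne0}\max_{t>0}S_v(ta)=\inf_{a\neq0,\ I_v=0}S_v=\inf_{a\ne0,\ I_v\le0}J_v .\tag{2.4}$$

A *ground state* is a minimizer of the middle problem. On the constraint, $\langle I_v'(a),a\rangle=-Q_v-\|a\|_4^4<0$. The Lagrange multiplier thus vanishes, and ground states are the pulses of least action.

**Lemma 2.1.** *Let $v_j\to v\in(-v_*,v_*)$, $a_j\ne0$, $I_{v_j}(a_j)=0$ and $\limsup S_{v_j}(a_j)\le d(v)$. After translations, a subsequence converges in $H^1$ to a ground state of speed $v$.*

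*Proof.* The bound on $J_{v_j}(a_j)$ bounds $a_j$ in $H^1$. From $Q_{v_j}(a_j)\le(3\|a_j\|_\infty+\|a_j\|_\infty^2)\|a_j\|_2^2$ we get $\|a_j\|_\infty\ge c>0$. After translations we may therefore assume $a_j\rightharpoonup\phi\ne0$. With $e_j=a_j-\phi$, the cross terms tend to zero, so

$$I_v(\phi)+I_v(e_j)=o(1),\qquad J_v(\phi)+J_v(e_j)\le d(v)+o(1).$$

If $I_v(\phi)>0$, then eventually $I_v(e_j)<0$ and $J_v(e_j)\ge d(v)$, which contradicts $J_v(\phi)>0$. Hence $I_v(\phi)\le0$ and $J_v(\phi)\ge d(v)$, and so $e_j\to0$. ∎

The symmetry of the profile, which was imposed in [15], turns out to be automatic. We adapt the Fourier rearrangement method of [12, 4].

**Theorem 2.2.** *Equation (2.3) has a pulse with $\hat\phi\ge0$ if and only if $\alpha>2$ and $|v|<v_*$. In that range ground states exist. Each has a unique translate with $\hat\phi>0$, and this translate satisfies*

$$\phi(-\xi)=\overline{\phi(\xi)},\qquad |\phi(\xi)|<\phi(0)\quad(\xi\ne0).\tag{2.5}$$

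*Proof.* For real $f=\hat\phi$, equation (2.3) is

$$\ell f-\check f=\mathcal N(f):=f*f+2f*\check f+f*f*\check f.\tag{2.6}$$

Suppose that $f\ge0$ and $f\neq0$. Then $\mathcal N$ is continuous, nonnegative, and positive at $0$. By (2.6), $f>0$ almost everywhere on the open set $\{\mathcal N>0\}$. Since $\mathcal N\geq f*f$, this set is closed under addition, so it is all of $\mathbb R$. It follows that, almost everywhere, $\ell>0$ and

$$\Delta f=\check\ell\mathcal N+\check{\mathcal N}\ge\check{\mathcal N}>0 .$$

A real zero of $\Delta$ would contradict $f\in L^2$. Thus $\Delta>0$ everywhere, and $f$ is continuous and positive. Now $\ell(0)\ge0$ and $\Delta(0)>0$ give $\alpha>2$, and $\Delta(k_*)>0$ gives $|v|<v_*$.

Conversely, in this range Lemma 2.1 provides a ground state. Let $\phi$ be any ground state, and let $\phi^\sharp$ have Fourier transform $|\hat\phi|$. We have $\|a\|_4^4=2\pi\|\hat a*\hat a\|_2^2$ and

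$$V(a)=2\pi\operatorname{Re}\iint\hat a(k)\hat a(l)\overline{\hat a(k+l)}\,dk\,dl .$$

Hence $S_v(t\phi^\sharp)\le S_v(t\phi)$ term by term. By (2.4), $\phi^\sharp$ is a ground state and $V(\phi^\sharp)=V(\phi)$. The first part gives $|\hat\phi|>0$. Equality in $V$ then forces the continuous phase $\chi=\hat\phi/|\hat\phi|$ to satisfy $\chi(k+l)=\chi(k)\chi(l)$. So $\chi=e^{-ik\xi_0}$, and $\phi$ is a translate of $\phi^\sharp$. Positivity of the transform implies (2.5). ∎

From now on $\alpha>2$, and $G_v$ denotes the set of ground states with $\hat\phi>0$. We record four consequences.

**(a)** For $\phi\in G_v$,

$$d(w)\le\max_tS_w(t\phi)=d(v)-(w-v)P(\phi)+O((w-v)^2).\tag{2.7}$$

In particular $P(\phi)=-d'(v)$ wherever $d$ is differentiable.

**(b)** If $v_j\to v\in(-v_*,v_*)$ and $\phi_j\in G_{v_j}$, a subsequence converges to an element of $G_v$ in $H^1$, and hence in $H^2$. This follows from (2.7) and Lemma 2.1, because (2.5) makes the translations tend to zero. In particular $d$ is continuous.

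**(c)** Conjugation maps $G_v$ onto $G_{-v}$, and $P>0$ on $G_v$ for $v>0$. Indeed, $S_v(t\bar\phi)=S_v(t\phi)+2vt^2P(\phi)$. If $P(\phi)\le0$, then $\bar\phi$ would solve (2.3) for both $v$ and $-v$, and would be constant.

**(d)** For $v=0$, comparison with $|\phi|$ shows that $\phi\ge0$. So $G_0$ consists of the steady pulse [2]

$$\phi_0(\xi)=\frac{\alpha-2}{1+\sqrt{\alpha/2}\,\cosh(\sqrt{\alpha-2}\,\xi)},$$

whose energy is

$$E_0=\int\phi_0'^2=\tfrac43(\alpha+1)\sqrt{\alpha-2}-2\sqrt2\,\alpha\arccos\sqrt{2/\alpha}.$$

We next arrange the ground states in branches. Analyticity was used in [13, 21] to isolate minimizers along a branch already known to be nondegenerate. Here nondegeneracy is not available. We use instead the fact that the possible values of $(\phi(0),\phi'(0))$ form an open arc.

**Proposition 2.3.** *Each $G_v$ is finite. On a sufficiently short open interval on either side of any $v_0\in(-v_*,v_*)$, the sets $G_v$ consist of finitely many analytic curves $v\mapsto\phi_v\in H^1$. On that interval $d$ is analytic, and $d''$ either has no zero or vanishes identically.*

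*Proof.* Pulses satisfy the first integral $|\phi'|^2=\alpha|\phi|^2-n(\phi)^2/2$. By (2.5), an element of $G_v$ is therefore determined by a number $s$ through

$$\phi(0)=\sqrt{2\alpha}\cos s-2,\qquad\phi'(0)=i\sqrt\alpha\,\phi(0)\sin s,\qquad |s|<\arccos\sqrt{2/\alpha}.\tag{2.8}$$

By (b), $G_v$ corresponds to a compact subset of this open interval.

Fix a ground state $(v_0,s_0)$, and take $T$ so large that it is small on $[T,\infty)$. By the analytic stable manifold theorem, the solutions that stay small on $[T,\infty)$ depend analytically, in $H^1(T,\infty)$, on $v$ and on two stable coordinates at $T$. Solve (2.3), (2.8) up to $T$, and compare the result with the decaying solution having the same stable coordinates. The mismatch is an analytic function $H(v,s)\in\mathbb R^2$ near $(v_0,s_0)$. Each zero of $H$ gives a pulse by reflection. By (b), all nearby ground states are zeros of $H$. The action of the two pieces and their reflections is also analytic in $(v,s)$.

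Suppose that $s_0$ is an accumulation point of $G_{v_0}$. Then $H(v_0,\cdot)$ vanishes near $s_0$. The action is constant along the resulting curve of critical points, so they are all ground states. Being symmetric about $0$, they belong to $G_{v_0}$. Thus the set of accumulation points is both open and compact in an open interval, and must be empty. This proves that $G_{v_0}$ is finite and that $H(v_0,\cdot)\not\equiv0$.

We can now apply the Weierstrass preparation and Puiseux theorems to $|H|^2$. On either side of $v_0$, its zeros form finitely many graphs $s=s_j(v)$, each a convergent series in a fractional power of $|v-v_0|$. Collect these graphs for all elements of $G_{v_0}$. Their actions are series of the same kind, and by (b) their minimum is $d(v)$. On a short interval, two such series are identical or strictly ordered. So $d$ is one of them, and the assertions follow. ∎

## 3. Pulse stability

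Let $\operatorname{dist}(a,\phi)=\inf_y\|a-\phi(\cdot-y)\|_{H^1}$. A pulse is *orbitally stable* if this distance stays arbitrarily small for all time whenever it is small enough initially. Otherwise it is *unstable*.

We will need a stronger property. We call $\phi$ *energetically stable* if there is $\nu_0>0$ such that, for every $\nu>0$, some $\eta>0$ satisfies

$$\operatorname{dist}(a,\phi)\le\nu_0,\quad E(a)\le E(\phi)+\eta,\quad|P(a)-P(\phi)|\le\eta\quad\Longrightarrow\quad\operatorname{dist}(a,\phi)\le\nu.\tag{3.1}$$

This implies orbital stability, by conservation and continuity in time. The zero solution also satisfies (3.1), because $Q_0$ is coercive. By (c), it is enough to consider $v\ge0$.

**Theorem 3.1.** *For every $\alpha>2$ there is a finite partition $0=v_0<v_1<\dots<v_q=v_*$ with the following properties.*

1. *On each open subinterval, the ground states form finitely many analytic branches with common momentum $p(v)>0$ and energy $e(v)$. There $p'$ is everywhere negative, everywhere positive, or identically zero.*
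2. *Where $p'<0$, every ground state is energetically stable. Where $p'>0$, every ground state is unstable.*
3. *All ground states with $0\le v<v_1$ are unstable. For $v_{q-1}<v<v_*$, the ground state is unique up to translation and energetically stable.*
4. *We have $\sup e>E_0$. All but finitely many numbers in $(0,\sup e)$ are energies of energetically stable ground states.*

The slope criterion is that of Grillakis, Shatah and Strauss [10], here without their spectral assumptions. The next two lemmas adapt the variational arguments of Shatah [20] and of Gonçalves Ribeiro and Ohta [7, 16].

**Lemma 3.2.** *If $v>0$ and $d$ is $C^2$ near $v$ with $d''(v)>0$, then every $\phi\in G_v$ is energetically stable.*

*Proof.* Put $p=P(\phi)=-d'(v)>0$. Since $I_w=I_0-2wP$, any $a$ near $\phi$ satisfies $I_w(a)=0$ at the speed $w(a)=I_0(a)/(2P(a))$. Choose $\nu_0$ so that, on the tube $\operatorname{dist}(a,\phi)\le\nu_0$, this speed stays in a compact interval around $v$ where $d''>0$. By Proposition 2.3, we may also require that the tube contain no other element of $G_v$.

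Let $a_j$ lie in the tube, with $P(a_j)\to p$ and $\limsup E(a_j)\le E(\phi)$. With $w_j=w(a_j)$,

$$d(w_j)+pw_j\le S_{w_j}(a_j)+pw_j=E(a_j)+o(1)\le d(v)+pv+o(1).$$

Strict convexity gives $w_j\to v$, and then $S_{w_j}(a_j)\to d(v)$. Lemma 2.1 yields $\operatorname{dist}(a_j,\phi)\to0$. ∎

**Lemma 3.3.** *Let $\phi\in G_v$ and $L=S_v''(\phi)$. If some $\psi\in H^1$ satisfies $\langle P'(\phi),\psi\rangle=0$ and $\langle L\psi,\psi\rangle<0$, then $\phi$ is unstable.*

*Proof.* On a small tube around the translates of $\phi$, the implicit function theorem defines a center $y=y(a)$ by $\langle a(\cdot+y),\phi'\rangle=0$. The functional $W(a)=\langle i\psi,a(\cdot+y(a))\rangle$ is bounded and translation invariant there. Its gradient is

$$W'(a)=i\psi(\cdot-y)-\frac{\langle i\psi,a'(\cdot+y)\rangle}{\langle\phi',a'(\cdot+y)\rangle}\,\phi'(\cdot-y).$$

Thus $Z=-iW'$ is continuous into $H^1$, and $Z(\phi)=\psi$. Translation invariance gives $\langle P'(a),Z(a)\rangle=0$. Along solutions of (2.2), therefore,

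$$dW/d\tau=-\langle S_v'(a),Z(a)\rangle .$$

Since $\phi$ is a constrained minimizer, $L\ge0$ on the kernel of $I_v'(\phi)$. Hence $\langle I_v'(\phi),\psi\rangle\ne0$. Choose a small $\lambda_0>0$ and then shrink the tube. For each $a$ in it, $S_v(a+\lambda Z(a))$ is concave on $|\lambda|\le\lambda_0$, and $I_v(a+\lambda Z(a))$ changes sign there. Evaluating at a zero of $I_v$ gives

$$d(v)\le S_v(a)+\lambda_0|\langle S_v'(a),Z(a)\rangle| .$$

The data $(1+h)\phi$, with $h\neq0$ small, have $S_v<d(v)$. While their solutions stay in the tube, $dW/d\tau$ is continuous and bounded away from zero. Since $W$ is bounded, they must leave it. ∎

It remains to study the endpoint $v_*$, where Proposition 2.3 does not apply.

**Lemma 3.4.** *For $v<v_*$ close to $v_*$, the set $G_v$ has one element. It depends analytically on $v$, and $d''(v)>0$. Its energy and momentum tend to zero as $v\to v_*$.*

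*Proof.* Put $\mu^2=v_*^2-v^2$ and $\langle k\rangle=(1+k^2)^{1/2}$. Let $\ell_\pm$ be the value of $\ell(\pm k_*)$ at speed $v_*$, so that $\ell_+\ell_-=1$ and $\ell_+>1$.

*A priori bound.* The function $h=e^{ik_*\xi}+\ell_+e^{-ik_*\xi}$ solves the linearization of (2.3) at speed $v_*$. Take $a=\pm\chi(\mu\xi)h$, with a real nonzero $\chi\in C_c^\infty$ and the sign chosen so that $V(a)\ge0$. Integration by parts gives $Q_{v_*}(a)=\mu^2\int\chi'(\mu\xi)^2|h|^2$, so $Q_v(a)=O(\mu)$. Also $\|a\|_4^4\ge c/\mu$. Therefore $d(v)\le Q_v(a)^2/(4\|a\|_4^4)=O(\mu^3)$. Since $Q_v\le6d(v)$ on $G_v$, every $f=\hat\phi$ with $\phi\in G_v$ satisfies

$$\int\langle k\rangle^{-2}\Delta(k)f(k)^2\,dk\le C\mu^3 .\tag{3.2}$$

*Reduction.* Consider speeds $w$ with $v_*^2-w^2=\mu^2z$, where $|z-1|\le1/2$. Write (2.6) as

$$f=R_w\mathcal N(f),\qquad R_wg=(\check\ell g+\check g)/\Delta .$$

Let $\Pi$ be restriction to $||k|-k_*|<k_*/4$. Describe $\Pi f$ by the pair $F_\pm(K)=f(\pm(k_*+\mu K))$ for $|K|<k_*/(4\mu)$, extended by zero. Let $Y$ be the space of real pairs with norm $\|\langle K\rangle F\|_2$. The norm $|f|_\mu=\|f\|_1+\mu^{1/2}\|f\|_2$ is submultiplicative for convolution, and $|\Pi f|_\mu\le C\mu\|F\|_Y$.

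The entries of $(1-\Pi)R_w$ are $O(\langle k\rangle^{-2})$, uniformly in $\mu$. For $F$ in a bounded set, contraction therefore determines $g=(1-\Pi)f$ uniquely in a fixed small $|\cdot|_\mu$-ball. If $\mathcal N_2$ is the quadratic part of $\mathcal N$, then

$$|g-(1-\Pi)R_w\mathcal N_2(\Pi f)|_\mu=O(\mu^3),\qquad\|\langle k\rangle g\|_2=O(\mu^{3/2}).$$

Since $\Pi\mathcal N_2(\Pi f)=0$, the term $\Pi\mathcal N(f)$ is cubic in $\Pi f$, up to an error $O(\mu^4)$ in $|\cdot|_\mu$.

The cubic term is a sum of triple convolutions. Only those with two frequencies near $\pm k_*$ and one near $\mp k_*$ contribute near $\pm k_*$. In some of them, the convolution of two factors is multiplied by an entry of $R_w$ near $k=0$ or $k=\pm2k_*$. Freeze these entries at those points and at $w=v_*$, where they are positive, and remove the cutoffs on the factors. This changes the cubic term, divided by $\mu^2$, by $O(\mu)$ in $L^2(dK)$. Moreover, as an operator from $L^2\times L^2$ to $Y$,

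$$\mu^2\Pi R_w=\frac1{k_*^2(4K^2+z)}\begin{pmatrix}\ell_-&1\\1&\ell_+\end{pmatrix}+O(\mu).$$

The reduced equation is therefore

$$F=\mathcal T_\mu(F,z)=\frac{\sum c_{ijl}\,F_i*F_j*\check F_l}{4K^2+z}\begin{pmatrix}1\\ \ell_+\end{pmatrix}+O(\mu)\quad\text{in }Y,\tag{3.3}$$

where the constants $c_{ijl}$ are nonnegative and not all zero. On bounded sets we also have $\|\mathcal T_\mu(F,z)\|_Y\le C\|F\|_Y^3$. All these bounds hold for complex $F$ and $z$. By Cauchy's estimate, the error bounds hold for first derivatives too.

At $\mu=0$, the solutions of (3.3) are $F=(1,\ell_+)\hat B$, where $\hat B$ is real and

$$-4B''+zB=c_0|B|^2B,\qquad c_0>0 .$$

Up to phase and translation, the only nonzero $H^1$ solution is $B_z(y)=\sqrt{2z/c_0}\operatorname{sech}(\sqrt z\,y/2)$. The kernel of its linearization is spanned by $iB_z$ and $B_z'$, whose transforms are purely imaginary. The linearization of (3.3) on $Y$ is thus injective. It is the identity minus a compact operator, so it is invertible.

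For small $\mu$ and $z$ near $1$, we obtain an analytic branch, unique in a fixed neighborhood of $(1,\ell_+)\hat B_1$. Along it,

$$P=-\pi\int kf^2\,dk=\pi k_*\mu\big(\|F_-\|_2^2-\|F_+\|_2^2\big)+O(\mu^2)=c_1\mu\sqrt z+O(\mu^2),$$

where $c_1>0$ and the error is in $C^1$ with respect to $z$. Hence $dP/dw<0$.

*Identification.* Take any ground states with $\mu\to0$, and set $z=1$. By (3.2), $F$ is bounded in $Y$ and $|g|_\mu\to0$, so (3.3) applies. Let $B^\mu$ have transform $F_+\ge0$. Its $H^1$ norm is bounded above, and bounded away from zero by the cubic estimate. Furthermore,

$$B^\mu=c_0(1-4\partial^2)^{-1}|B^\mu|^2B^\mu+O(\mu)\quad\text{in }H^1.\tag{3.4}$$

It follows that $B^\mu(0)=\|B^\mu\|_\infty\ge c$. Every nonzero weak limit of translates of $B^\mu$ equals $B_1$ up to phase and translation. In particular, $B^\mu\to B_1$ locally uniformly.

If the convergence were not uniform, then along a subsequence there would be $|y_\mu|\to\infty$ with $|B^\mu(y_\mu)|\to B_1(0)$. With $\vartheta_\mu=\arg B^\mu(y_\mu)$,

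$$\int F_+|e^{iKy_\mu}-e^{i\vartheta_\mu}|^2dK=2\big(B^\mu(0)-|B^\mu(y_\mu)|\big)\to0 .$$

This gives $|B^\mu(jy_\mu)|\to B_1(0)$ for every integer $j$, contradicting the $H^1$ bound. So the convergence is uniform. It then holds in $L^6$, and by (3.4) in $H^1$.

For small $\mu$, the ground state is therefore unique and lies on the branch. By (b), so do the ground states at nearby speeds. Thus $d$ is analytic there and $d''=-dP/dw>0$. Finally, $P$ and $E=d+vP$ are $O(\mu)$. ∎

*Proof of Theorem 3.1.* Lemma 3.4 supplies the last interval. Proposition 2.3 and compactness supply the others. This proves part 1, with $p=-d'$ and $e=d+vp$.

Stability for $p'<0$ is Lemma 3.2. If $p'>0$, let $\zeta=\partial_v\phi_v$, so that $L\zeta=P'(\phi)$. Then $\psi=\phi-(2p/p')\zeta$ satisfies

$$\langle P'(\phi),\psi\rangle=0,\qquad\langle L\psi,\psi\rangle=-Q_v(\phi)-\|\phi\|_4^4-4p^2/p'<0 .$$

Lemma 3.3 completes part 2.

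By (b), (c) and (d), $p>0$ and $p(0+)=0$. Hence $p'>0$ on the first interval. At $v=0$, apply Lemma 3.3 with $\psi=\phi_0$. Together with Lemma 3.4, this proves part 3.

Since $e'=vp'$, we have $\sup e>E_0$. At an interior partition point, (2.7) gives $d'(v+)\le d'(v-)$, so $e$ can only jump upward. Let $e_1\in(0,\sup e)$ differ from the finitely many one-sided limits of $e$ at partition points. As $e(v_*-)=0$, the speed $\sup\{v:e(v)>e_1\}$ lies inside a subinterval on which $e$ decreases. There $e=e_1$ and $p'<0$, which proves part 4. ∎

## 4. NLCMEd dynamics

We now restore the coupling in (2.1). We assume that $\alpha_+>2$ and $\alpha_->2$, which is the region of stable CW found in [14]. The CW used in [15] has $\alpha_\pm=4$.

Let each $\phi^\pm$ be either zero or an energetically stable ground state for $\alpha_\pm$, and set $\Phi^\pm(X)=b_\pm\phi^\pm(\sqrt\sigma b_\pm X)$. We write $\|\cdot\|$ for the norm of $H^1\times H^1$ in $X$, and $D=-i\partial_X$. In $\operatorname{dist}(u,\Phi)$, the two components are translated independently.

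**Theorem 4.1.**

1. *For every $\nu>0$ there is $\nu'>0$ with the following property. Let $R,M>0$ and let $\varepsilon$ be sufficiently small. If*

$$\operatorname{dist}(u(0),\Phi)\le\nu',\qquad\|e^{R|D|}u(0)\|+\|u(0)\|_{L^1}\le M,\tag{4.1}$$

*then the solution of (2.1) exists and satisfies $\operatorname{dist}(u(t),\Phi)\le\nu$ for $0\le t\le\varepsilon^{-1/42}$.*

2. *There is $\nu_1>0$ such that, for every $s\ge1$ and all sufficiently small $\varepsilon$, some solution with*

$$\|u(0)-\Phi\|_{H^s}+\|u(0)-\Phi\|_{L^1}\le\varepsilon$$

*satisfies $\operatorname{dist}(u(T),\Phi)\ge\nu_1$ at a time $T\le C_s\log(1/\varepsilon)$.*

The pulses themselves satisfy (4.1) for some $R$ and $M$, at any positions. Indeed, they are exponentially decaying solutions of a polynomial differential equation, so they extend with the same decay to a complex strip.

In part 1, the time derivative of $u^\pm(X\mp t/\delta,t)$ is bounded in $H^{-1}$, uniformly in $\varepsilon$. For small $\nu$, the centers of nonzero pulses therefore obey $y_\pm(t)=y_\pm(0)\mp t/\delta+O(1+t)$. Two DP launched toward each other, a distance of order one apart in $x$, thus collide and emerge with their shapes preserved.

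We first examine the linearization of (2.1) at $u=0$. On the Fourier transform of $(u^+,\bar u^+,u^-,\bar u^-)$ it acts by

$$\mathsf M(K)=i\operatorname{diag}\Big(\frac K\delta-K^2,\ \frac K\delta+K^2,\ -\frac K\delta-K^2,\ -\frac K\delta+K^2\Big)+\mathsf M_0,$$

where $\mathsf M_0$ is independent of $K$ and $\varepsilon$. Let $\Gamma(K)$ be the largest real part of an eigenvalue.

**Lemma 4.2.** *There are $C,K_0>0$ such that, for small $\varepsilon$,*

$$\|e^{t\mathsf M(K)}\|\le C(1+t)^3e^{t\Gamma(K)}\qquad(t\ge0).\tag{4.2}$$

*Moreover, $\Gamma=0$ for $|K|\le K_0$ and for $|K|\ge2/\delta$, while $b_+b_-/2\le\max\Gamma\le C$.*

*Proof.* In a Schur form of $\mathsf M$, the strictly triangular part is bounded by a multiple of $\|\mathsf M+\mathsf M^*\|\le2\|\mathsf M_0\|$. The Duhamel series in this part stops at third order, which gives (4.2). Also $\Gamma\le\|\mathsf M_0\|$.

In real and imaginary parts, $u=u_r+iu_i$, the linear system is

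$$(\partial_t\mp\delta^{-1}\partial_X)u_r^\pm=(\mathsf Au_i)^\pm,\qquad(\partial_t\mp\delta^{-1}\partial_X)u_i^\pm=-(\mathsf Bu_r)^\pm,$$

with symbols

$$\mathsf A=K^2+\kappa\begin{pmatrix}b_-/b_+&-1\\-1&b_+/b_-\end{pmatrix},\qquad\mathsf B=\mathsf A-2\begin{pmatrix}\sigma b_+^2&b_+b_-\\b_+b_-&\sigma b_-^2\end{pmatrix}.$$

Put $\Omega_\pm=\Omega\mp K/\delta$, $\beta_+=\mathsf A_{11}\mathsf B_{11}$, $\beta_-=\mathsf A_{22}\mathsf B_{22}$ and $\gamma=\kappa(\kappa+2b_+b_-)$. The eigenvalues are $i\Omega$, where $\Omega$ is a root of the real quartic

$$\Omega_+^2\Omega_-^2-\beta_-\Omega_+^2-\beta_+\Omega_-^2-2\gamma\,\Omega_+\Omega_-+\det\mathsf A\det\mathsf B .$$

At $K=0$, the conditions $\alpha_\pm>2$ give $\beta_\pm>0$ and $\sqrt{\beta_+\beta_-}<\kappa^2<\gamma$. These inequalities persist for $|K|\le K_0$, where also $\det\mathsf A\det\mathsf B=O(K^2)$.

Let $0<|K|\le K_0$. At $\Omega=\pm K/\delta$, the quartic equals $-4\beta_\pm K^2/\varepsilon+O(K^2)<0$. At the intermediate point where $\sqrt{\beta_-}\,\Omega_+=-\sqrt{\beta_+}\,\Omega_-$, it is at least

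$$2\big(\gamma-\sqrt{\beta_+\beta_-}\big)|\Omega_+\Omega_-|-CK^2\ge(c/\varepsilon-C)K^2>0 .$$

All four roots are therefore real. The case $K=0$ follows by continuity.

For $|K|\ge2/\delta$, the diagonal entries of $\mathsf M$ are imaginary and its Gershgorin discs are disjoint. Each disc contains one eigenvalue. The spectrum is symmetric about the imaginary axis, so these eigenvalues are imaginary.

Finally, choose $K=1/\delta+O(\delta)$ so that the first and fourth diagonal entries coincide. They are then $O(1)$, while the other two are $\pm2i/\varepsilon+O(1)$. Eliminating the second and third components changes the remaining block by $O(\varepsilon)$. Its off-diagonal entries are $\pm ib_+b_-$, so $\mathsf M$ has an eigenvalue with real part $b_+b_-+O(\varepsilon)$. ∎

The growing mode is the cross-phase modulation instability known from two-component fibers [1, 18]. Its wavenumber in $x$ is about $1/\varepsilon$, which is the carrier scale. It lies outside the slow envelope regime studied in [14], and it is a feature of the model rather than a prediction about the fiber.

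To prove part 1, we suppress this mode by slowly giving up analyticity. Analytic data were used against resonances in [6], and almost conserved quantities with exponential Fourier weights in [19]. The coupling is removed by averaging over the relative motion, as is usual for counterpropagating waves [17].

*Proof of Theorem 4.1, part 1.* Let $N=\lceil\varepsilon^{-1/42}\rceil$, so that $\delta\le CN^{-21}$. Set

$$h=N^{-4},\qquad r_j=N^{-3}-jh\quad(0\le j\le N).$$

Define $w(0)=e^{r_0|D|}u(0)$, and $w(t)=e^{r_j|D|}u(t)$ for $j-1<t\le j$. At the start of each step, $w$ is thus multiplied by $e^{-h|D|}$. The spaces $e^{-r|D|}H^1$ are algebras, so $w$ exists and is continuous within a step as long as it is bounded.

Let $E_\pm$ and $P_\pm$ be the energies and momenta of the two decoupled equations, and put

$$\mathcal D(w)=\max_\pm\max\big\{E_\pm(w)-E_\pm(\Phi),\ |P_\pm(w)-P_\pm(\Phi)|\big\}.$$

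We may assume $\nu<\nu_0$. By (3.1), there is $\eta>0$ such that

$$\operatorname{dist}(w,\Phi)\le\nu_0,\qquad\mathcal D(w)\le\eta\tag{4.3}$$

together imply $\operatorname{dist}(w,\Phi)\le\nu/2$. Choose $\nu'\le\nu/4$ so small that $\mathcal D(u(0))\le\eta/4$. By (4.1), $\|w(0)-u(0)\|\le CN^{-3}$.

Assume that (4.3) holds on $[0,T]$, with $T\le N$. We will show that $\mathcal D(w)\le\eta/2$ there. All constants below are independent of $T$, $j$ and $\varepsilon$.

*Step 1: low frequencies.* We have $\|u\|\le\|w\|\le C$, so the quadratic and cubic terms of (2.1) are bounded in $L^1$. Lemma 4.2 and Duhamel's formula give

$$|\hat w(K,t)|\le C|\hat u(K,t)|\le CN^4\qquad(|K|\le K_0).\tag{4.4}$$

*Step 2: jumps.* The multiplier $e^{-h|D|}$ does not increase $\|w^\pm_X\|_2$, and it changes $w$ by $O(h)$ in $L^2$. It therefore increases $\mathcal D$ by at most $Ch$. It is a contraction and $\Phi\in H^2$, so it also increases $\operatorname{dist}(w,\Phi)$ by at most $Ch$. Just after a jump, $\|w\|_{H^3}\le Ch^{-2}=CN^8$.

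*Step 3: the equation for $w$.* Within a step, $w$ solves (2.1) up to a commutator. Consider a quadratic or cubic monomial with frequencies $K_l$, the largest in modulus being $K_1$. With $r=r_j$, the symbol of the commutator is bounded by

$$1-e^{-r(\sum|K_l|-|\sum K_l|)}\le\sum_{l\ne1}\min(1,2r|K_l|).$$

By Cauchy–Schwarz, $\int\min(1,2r|K|)|\hat w|\,dK\le Cr^{1/2}\|w\|$. Put the derivative on the factor with frequency $K_1$ and apply Young's inequality. The commutator is then $O(r^{1/2})=O(N^{-3/2})$ in $H^1$.

*Step 4: averaging.* Measure time from the start of the step. Let $U$ solve (2.1) without $\mathcal G$, starting from the value of $w$ just after the jump. Since $\mathcal D(U)$ is constant, $U$ stays within $\nu/2$ of the translates of $\Phi$. Write $U^\pm=z^\pm(X\pm t/\delta,t)$. The product estimate

$$\|fg\|_{H^3}\le C(\|f\|_{H^1}\|g\|_{H^3}+\|f\|_{H^3}\|g\|_{H^1}),$$

the $L^1$ bound on the nonlinear terms, (4.4) and Gronwall's inequality give, for $0\le t\le1$,

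$$\|z\|\le C,\qquad\|z\|_{H^3}+\|z_t\|\le CN^8,\qquad\sup_{|K|\le K_0}|\hat z|\le CN^4 .\tag{4.5}$$

In the frame $\xi=X+t/\delta$, the coupling $\mathcal G^+(U)$ is a linear combination of terms $f(\xi,t)\,g(\xi-2t/\delta,t)$. Here $f$ is $1$ or $z^+$, and $g$ is $z^-$ or $n_-(z^-)$. In both cases $g$ obeys the bounds (4.5).

Split $g=g_0+\partial_\xi G$, where $g_0$ contains the frequencies $|K|\le\lambda=N^{-11}$. Then $\|g_0\|_{H^1}\le C\lambda^{1/2}N^4$. The Sobolev norms of $G$ and $G_t$ are at most $\lambda^{-1}$ times those of $g$ and $g_t$. In addition,

$$G_\xi(\xi-2t/\delta,t)=\frac\delta2\Big(G_t(\xi-2t/\delta,t)-\frac d{dt}\big[G(\xi-2t/\delta,t)\big]\Big).$$

Integrating by parts in time and using (4.5), we obtain

$$\Big\|\int_0^te^{-is\partial_\xi^2}\big[f(\xi,s)\,g(\xi-2s/\delta,s)\big]ds\Big\|_{H^1}\le C\big(\lambda^{1/2}N^4+\delta\lambda^{-1}N^8\big)\le CN^{-3/2}.$$

The same bound holds for $\mathcal G^-$. The group generated by $\pm\delta^{-1}\partial_X+i\partial_X^2$ is unitary. The maps $\mathcal F$ and $\mathcal G$ are Lipschitz on bounded subsets of $H^1$, and do not depend on $\varepsilon$. Duhamel's formula, Step 3 and Gronwall's inequality therefore give $\|w-U\|\le CN^{-3/2}$ throughout the step.

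*Step 5: conclusion.* Each step, including its jump, increases $\mathcal D(w)$ by at most $CN^{-3/2}$. Hence, for small $\varepsilon$,

$$\mathcal D(w)\le\eta/4+CN^{-1/2}\le\eta/2,\qquad\operatorname{dist}(w,\Phi)\le\nu/2$$

on $[0,T]$. These bounds improve (4.3) by a margin larger than the jumps, so they hold up to $T=N$. Since $u=e^{-r_j|D|}w$, we conclude as in Step 2 that $\operatorname{dist}(u,\Phi)\le\nu/2+CN^{-3}\le\nu$. ∎

*Proof of Theorem 4.1, part 2.* We first destabilize $u=0$ by the usual passage from linear to nonlinear growth (cf. [9]), keeping the constants uniform in $\varepsilon$. By Lemma 4.2, $\Gamma$ attains its maximum $\Gamma_*$ at some $K_\varepsilon$ with $K_0\le|K_\varepsilon|\le2/\delta$. Let $\mathbf e$ be a corresponding eigenvector in the variables $(u_r,u_i)$. Set

$$w_0=c_\varepsilon\,\chi(\varepsilon X)\operatorname{Re}(\mathbf e\,e^{iK_\varepsilon X}),\qquad\|w_0\|=1,$$

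where $\chi\neq0$ is real and $\hat\chi\in C_c^\infty$. Then $\|w_0\|_{H^s}\le C_s\delta^{1-s}$ and $\|w_0\|_{L^1}\le C/\delta$. The data $\varepsilon^{s+1}w_0$ are thus as small as required.

On the spectrum of $w_0$, the matrix $\mathsf M(K)$ differs from $\mathsf M(\pm K_\varepsilon)$ by $O(\delta)$. By (4.2) and Duhamel's formula, the linear evolution of $w_0$ has norm

$$\big(1+O(\delta(1+t)^7)\big)e^{\Gamma_*t}.$$

Let $u_1$ solve (2.1) with data $\varepsilon^{s+1}w_0$, and put $\beta(t)=\varepsilon^{s+1}e^{\Gamma_*t}$. While $\|u_1\|\le2\beta\le1$, its difference from the linear solution is at most

$$C\int_0^t(1+t-t')^3e^{\Gamma_*(t-t')}\beta(t')^2\,dt'\le C\beta(t)^2 .$$

Fix a small $\beta_0>0$, independent of $s$ and $\varepsilon$, and define $T$ by $\beta(T)=\beta_0$. Then $T\le C_s\log(1/\varepsilon)$, the solution exists up to $T$, and $\|u_1(T)\|\ge\beta_0/2$.

Let $u_2$ be the solution with data $\Phi$. By part 1, it exists on $[0,T]$, and $\|u_2(T)\|=\|\Phi\|+o(1)$ as $\varepsilon\to0$. Now fix $\varepsilon$ and let $y\to\infty$. The cross terms between $u_2$ and $u_1(\cdot-y)$ tend to zero in $H^1$, uniformly on $[0,T]$. By Gronwall's inequality, the solution $u$ with data $\Phi+\varepsilon^{s+1}w_0(\cdot-y)$ differs from $u_2+u_1(\cdot-y)$ by $o(1)$. For small $\varepsilon$ and large $y$, it follows that

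$$\|u(T)\|^2\ge\|\Phi\|^2+\beta_0^2/8 .$$

Translations preserve the norm, so this gives a fixed lower bound for $\operatorname{dist}(u(T),\Phi)$. ∎

## 5. Conclusions

For every $\alpha>2$, the pulse equation has symmetric ground states throughout $|v|<\sqrt\alpha+\sqrt{\alpha-2}$. The slow ones are unstable and the fast ones are nonlinearly stable, in agreement with the computations in [15, 3]. Stability is not confined to small amplitudes. In the complete NLCMEd, stable DP persist and pass through each other over times that grow like a power of $1/\varepsilon$. The analyticity assumed for this cannot be replaced by any finite smoothness. The DP differ from gap solitons [5] in needing a CW background, and it is this background that amplifies carrier-scale perturbations.

Several questions remain open.

- The computations indicate a single branch and a single change of stability. We prove finiteness of both, and uniqueness only at rest and near $v_*$. We do not exclude intervals of constant momentum, and we do not decide stability on them or at the interior partition points.
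- The pulses with $\phi(0)<0$ in [15, 3] are not ground states and are not covered.
- Theorem 4.1 is an asymptotic statement on the whole line. The exponent $1/42$ has not been optimized, and it gives no quantitative prediction for the periodic simulations in [15].
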